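\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\arccot}{arccot}

\title{Optimal bounds on eigenvalue ratios of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best upper bound for every ratio $\lambda_k/\lambda_j$ of Laplacian eigenvalues on compact metric trees. First, if all leaves carry Dirichlet conditions, then $\lambda_k/\lambda_j\le\lceil k/j\rceil^2$. The constant is optimal for each pair of indices, and the bound survives the addition of a nonnegative potential. Second, we find the optimal constant when up to $N$ leaves carry Neumann conditions, and identify the trees maximizing $\lambda_k/\lambda_1$. Third, if up to $\beta$ independent cycles are also allowed, the supremum of $\lambda_k/\lambda_j$ is comparable to $k(k+N+\beta)/j^2$, with absolute constants. We obtain its exact asymptotics as $k\to\infty$ and, for $j=1$, as $N+\beta\to\infty$. These results answer three questions of Harrell, Kennedy and Ramos.
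\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to find out how large a ratio of two eigenvalues of a compact metric graph can be.

For Euclidean domains, Payne, P\'olya and Weinberger \cite{PPW56} conjectured, and Ashbaugh and Benguria \cite{AB92} proved, that the ball maximizes the ratio of the first two Dirichlet eigenvalues. In one dimension much more is known. For a Schr\"odinger operator with nonnegative potential on an interval with Dirichlet ends, Ashbaugh and Benguria \cite{AB89} showed that $\lambda_k/\lambda_j\le\lceil k/j\rceil^2$.

On a metric graph $\Gamma$ we impose a Dirichlet or a Neumann condition at each leaf, and Kirchhoff conditions at the other vertices (see Section~\ref{sec:prelim}). A \emph{Dirichlet tree} is a tree with only Dirichlet leaves. Nicaise \cite{N87} proved that $\lambda_{k+1}/\lambda_k\le5$ on Dirichlet trees. On the other hand, $\lambda_2/\lambda_1$ can be arbitrarily large if there are many cycles or Neumann leaves \cite{DH10,BHY24}. The strongest earlier bounds known to us for general indices are the following \cite[Theorems 1.2, 1.4, 1.8 and Corollary 1.5]{HKR26}.

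\begin{theorem}[Harrell, Kennedy and Ramos]
\label{thm:hkr}
On a Dirichlet tree, $\lambda_2/\lambda_1\le4$, with equality exactly for intervals and equilateral stars. Moreover $\lambda_{2j}/\lambda_j\le4$, and for $k>j$,
\[
 \frac{\lambda_k}{\lambda_j}\le4^{\lceil\log_2(k/j)\rceil}\le\frac{4k^2}{j^2}.
\]
On a graph with $N$ Neumann leaves and $\beta$ independent cycles, $\lambda_k/\lambda_j\le4k^2/(j-N-\beta)^2$ whenever $k>j>N+\beta$.
\end{theorem}

Three of the questions in \cite[Open Problem 1.12]{HKR26} concern such upper bounds. Does the interval maximize $\lambda_k/\lambda_1$ among Dirichlet trees? Can $4k^2/j^2$ be lowered to $\frac94k^2/j^2$? Is there a bound in terms of $k,j,N,\beta$ when $j\le N+\beta$? All three are questions about
\[
 \Lambda(k,j,N,\beta):=\sup_\Gamma\frac{\lambda_k(\Gamma)}{\lambda_j(\Gamma)},\qquad k>j\ge1 .
\]
The supremum is over the Laplacians on compact connected graphs, other than the circle, with at most $N$ Neumann leaves and at most $\beta$ independent cycles. The number of Dirichlet leaves is arbitrary, but must be positive if $j=1$. We proceed in three stages:
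\begin{enumerate}
\item we compute $\Lambda$ for Dirichlet trees (Theorem~\ref{thm:dirichlet});
\item we compute $\Lambda$ for all trees (Theorems~\ref{thm:broom} and~\ref{thm:trees});
\item for graphs with cycles we determine $\Lambda$ up to an absolute factor, and asymptotically in two regimes (Theorem~\ref{thm:graphs}).
\end{enumerate}

\subsection{The optimal bound for Dirichlet trees}

The inequality of \cite{AB89} holds on trees without any loss. By a \emph{nonnegative potential} we mean a function $0\le q\in L^1(\Gamma)$ together with finitely many delta couplings of nonnegative strength. The zero potential gives the Laplacian.

\begin{theorem}
\label{thm:dirichlet}
Let $\Gamma$ be a Dirichlet tree with a nonnegative potential. Then for all $k>j\ge1$,
\begin{equation}
\label{eq:dirichlet}
 \frac{\lambda_k(\Gamma)}{\lambda_j(\Gamma)}\le\left\lceil\frac kj\right\rceil^2 .
\end{equation}
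The constant is optimal for every pair, that is, $\Lambda(k,j,0,0)=\lceil k/j\rceil^2$. It is attained by the Laplacian on some Dirichlet tree if and only if $j=1$ or $j\nmid k-1$.
\end{theorem}

In particular $\lambda_k/\lambda_1\le k^2$, so the answer to the first question is yes. The answer to the second is no: the factor $4$ in $4k^2/j^2$ is approached when $k=j+1\to\infty$.

\subsection{Trees with Neumann leaves}

In the presence of Neumann leaves, the role of the interval is taken over by a particular star.

\begin{definition}
For $k\ge2$ and $N\ge1$, the \emph{broom} $\Br_{k,N}$ is the star with one edge of length $(k-1)\pi$ ending in a Dirichlet leaf (the \emph{handle}) and $N$ edges of length $\pi/2$ ending in Neumann leaves (the \emph{bristles}). We let $r_{k,N}$ be the unique solution $r>2(k-1)$ of
\begin{equation}
\label{eq:r}
 \tan\frac{(k-1)\pi}{r}\,\tan\frac{\pi}{2r}=\frac1N .
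\end{equation}
We also let $\Br_{k,0}$ be the Dirichlet interval of length $k\pi$, and set $r_{k,0}=k$ and $r_{1,N}=1$.
\end{definition}

One has $\lambda_k(\Br_{k,N})=1$ and $\lambda_1(\Br_{k,N})=r_{k,N}^{-2}$; see Section~\ref{sec:prufer}. The numbers $r_{k,N}$ are nondecreasing in both indices. Since $\arctan(N\tan x)\le Nx$, they satisfy
\begin{equation}
\label{eq:r-bounds}
 2k-1=r_{k,1}\le r_{k,N}\le2k-2+N\qquad(N\ge1).
\end{equation}

\begin{theorem}
\label{thm:broom}
Let $\Gamma$ be a tree with at least one Dirichlet leaf, at most $N\ge0$ Neumann leaves, and a nonnegative potential. Then for all $k\ge2$,
\[
 \frac{\lambda_k(\Gamma)}{\lambda_1(\Gamma)}\le r_{k,N}^2 .
\]
If $(k,N)\ne(2,0)$, equality holds if and only if the potential vanishes and $\Gamma$ is a rescaled copy of $\Br_{k,N}$.
\end{theorem}

The proof, in Section~\ref{sec:first}, has two steps. We first prune branches of the tree, replacing each by a nonnegative delta coupling. This keeps $\lambda_1$ fixed and does not lower $\lambda_k$. On the remaining tree we compare Pr\"ufer angles at two frequencies, an idea used on an interval in \cite{AB89}. The main new ingredient in this step is a comparison function that is respected at branch points.

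For general $j$, the extremal configurations consist of $j$ brooms. Put
\begin{equation}
\label{eq:R}
 R(k,j,N):=\max\Big\{\min_{1\le i\le j}r_{m_i,n_i}:\ \sum_{i=1}^j(m_i-1)\le k-1,\ \sum_{i=1}^jn_i\le N\Big\},
\end{equation}
where $m_i\ge1$ and $n_i\ge0$ are integers.

\begin{theorem}
\label{thm:trees}
Let $k>j\ge1$. Let $\Gamma$ be a tree with at most $N$ Neumann leaves and a nonnegative potential, and with a Dirichlet leaf if $j=1$. Then $\lambda_k(\Gamma)/\lambda_j(\Gamma)\le R(k,j,N)^2$. Moreover,
\[
 \Lambda(k,j,N,0)=R(k,j,N)^2 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item We have $R(k,j,0)=\lceil k/j\rceil$ and $R(k,1,N)=r_{k,N}$. For $k=2$, equation \eqref{eq:r} reads $\cos(\pi/r)=N/(N+1)$. Hence the optimal bound for consecutive eigenvalues of a tree is
\[
 \frac{\lambda_{j+1}}{\lambda_j}\le\left(\frac{\pi}{\arccos\frac{n}{n+1}}\right)^2,\qquad n=\lfloor N/j\rfloor .
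\]
\item Harrell, Maltsev and Osman \cite{HMO26} recently maximized the ratio of the first two nonzero eigenvalues among trees with a given number of edges and \emph{only} Neumann leaves. Their maximizers are double stars. Since our class admits Dirichlet leaves, neither result contains the other.
\end{enumerate}
\end{remark}

Theorems~\ref{thm:trees} and~\ref{thm:dirichlet} are proved in Section~\ref{sec:trees}.

\subsection{Bounds for general graphs}

The last theorem, proved in Section~\ref{sec:graphs}, answers the third question.

\begin{theorem}
\label{thm:graphs}
Let $k>j\ge1$ and $N,\beta\ge0$.
\begin{enumerate}
\item We have $\Lambda(k,j,N,\beta)\le R(k+\beta,j,N+\beta)^2$. For fixed $j,N,\beta$, the difference between the two sides is $O(1/k)$ as $k\to\infty$.
\item For all values of the parameters,
\[
 \frac15\cdot\frac{k(2k+N+3\beta)}{j^2}\le\Lambda(k,j,N,\beta)\le300\cdot\frac{k(2k+N+3\beta)}{j^2}.
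\]
\item For fixed $k\ge2$, as $N+\beta\to\infty$,
\[
 \Lambda(k,1,N,\beta)=(1+o(1))\,\pi^2(k-1)\Big(\beta+\frac N2\Big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item If $N+\beta\ge1$, part (1) and \eqref{eq:r-bounds} give $\lambda_k/\lambda_1\le(2k-2+N+3\beta)^2$. So a cycle is worth three Neumann leaves when $k$ is large, whereas by part (3) it is worth two when $\beta$ is large. The lower bound in part (3) comes from an edge with many loops attached, the type of example introduced in \cite{DH10}.
\item If $j>N+\beta$, then at least $j-N-\beta$ of the $n_i$ vanish in the formula for $R(k+\beta,j,N+\beta)$. Part (1) then gives $\lambda_k/\lambda_j\le\lceil(k-N)/(j-N-\beta)\rceil^2$, which improves the last bound of Theorem~\ref{thm:hkr} throughout its range.
\end{enumerate}
\end{remark}

We have not found the exact value of $\Lambda$ when cycles are present.

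\begin{problem}
Determine $\Lambda(k,j,N,\beta)$ for $\beta\ge1$. For example, Theorem~\ref{thm:graphs} gives $\Lambda(2,1,0,1)\le25$, while a loop of length $2$ attached to a Dirichlet edge of length $1$ has $\lambda_2/\lambda_1=(\pi/\arctan2^{-1/2}-1)^2\approx16.8$.
\end{problem}

\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Metric graphs and their eigenvalues}

Graphs have finitely many edges, each of finite length, and are connected unless stated otherwise. We write $|\Gamma|$ for the total length and $V_D$ for the set of Dirichlet leaves. Any point may be declared a vertex of degree two. Functions are real-valued, and $\|\cdot\|$ is the $L^2$-norm. The eigenvalues $\lambda_1\le\lambda_2\le\dots$ are those of the form
\[
 h[f]=\int_\Gamma(f'^2+qf^2)\,dx+\sum_v\alpha_vf(v)^2,\qquad f\in H^1(\Gamma),\quad f|_{V_D}=0,
\]
where $q\ge0$ and $\alpha_v\ge0$. At a vertex $v\notin V_D$, the derivatives of an eigenfunction $\psi$ in the directions leaving $v$ add up to $\alpha_v\psi(v)$. Every leaf outside $V_D$ is called a Neumann leaf, even if $\alpha_v>0$. The first eigenfunction, or ground state, is taken positive off $V_D$, and it is the only eigenfunction of one sign. We abbreviate $h_\omega[f]=h[f]-\omega^2\|f\|^2$. See \cite{BK13} for background.

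We use three known facts.
\begin{enumerate}
\item[(F1)] Imposing a Dirichlet condition at a point, or gluing two vertices, restricts the form to a subspace of codimension at most one. So the new eigenvalues satisfy $\lambda_k\le\lambda_k'\le\lambda_{k+1}$.
\item[(F2)] If an edge ending in a Dirichlet leaf shrinks to length zero, the Laplacian eigenvalues converge to those of the remaining graph with a Dirichlet condition at the point of attachment \cite{BLS19}; see also \cite[Theorem 2.4]{HKR26}.
\item[(F3)] The Laplacian on a graph with $D\ge1$ Dirichlet leaves, $N$ Neumann leaves and $\beta$ independent cycles satisfies $\sqrt{\lambda_k}\,|\Gamma|\le\pi\big(k-2+D+\frac{N+3\beta}2\big)$; see \cite{A16} and \cite[Theorem 4.9]{BKKM17}.
\end{enumerate}

\subsection{Pr\"ufer angles on trees}
\label{sec:prufer}

Oscillation theory on trees is well established \cite{S06,B08}. We set it up in the form we need.

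A \emph{branch} $B$ is a tree with a potential and a distinguished vertex $x$, the root. Its eigenvalues $\lambda_k(B)$ are taken with a Dirichlet condition at $x$. For $\omega>0$, let $\nu_B(\omega)$ be the number of them strictly below $\omega^2$.

If $\omega^2$ is not an eigenvalue, there is a unique $u$ with $u(x)=1$ that solves the eigenvalue equation and satisfies the vertex conditions away from $x$. We put $\m_B(\omega)=h_\omega[u]$, including any delta coupling at $x$. Then $d\m_B/d(\omega^2)=-\|u\|^2$. At eigenvalues we may therefore define $\m_B\in[-\infty,\infty)$ as the limit from the left. With $\arccot:[-\infty,\infty)\to(0,\pi]$, the \emph{Pr\"ufer angle} of $B$ is
\[
 \theta_B(\omega)=\pi\nu_B(\omega)+\arccot\frac{\m_B(\omega)}{\omega}.
\]
It is left-continuous in $\omega$, and by construction
\begin{equation}
\label{eq:count}
 \theta_B(\omega)\le k\pi\iff\lambda_k(B)\ge\omega^2 .
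\end{equation}
The \emph{trivial} branch, a point without potential, has angle $\pi/2$. Every branch is built from its leaves by two operations.

\emph{Gluing.} If two branches are glued at their roots, both $\nu$ and $\m$ add. So the new angle is $\theta\oplus\theta'$, where for integers $\nu,\nu'\ge0$ and $\theta_0,\theta_0'\in(0,\pi]$,
\[
 (\pi\nu+\theta_0)\oplus(\pi\nu'+\theta_0'):=\pi(\nu+\nu')+\arccot(\cot\theta_0+\cot\theta_0').
\]
This operation is commutative, associative and monotone, and
\begin{equation}
\label{eq:oplus}
 \theta\oplus\theta'\ge\theta+\theta'-\pi,\qquad
 \theta\oplus\theta'\ge\theta\ \text{ if }\theta'\ge\tfrac\pi2,\qquad
 \theta\oplus\theta'>\theta\ \text{ if }\theta'>\pi .
\end{equation}
The last two statements are immediate. For the first we may assume $\theta,\theta'\in(0,\pi)$ and $\theta+\theta'>\pi$. Then the cotangents $c,c'$ satisfy $c+c'<0$, and so $\cot(\theta+\theta'-\pi)=(cc'-1)/(c+c')>c+c'$.

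\emph{Flowing.} If we attach an edge at the root and move the root along it, or add a delta coupling at the root, the angle evolves by
\begin{equation}
\label{eq:flow}
 \dot\theta=a\omega-\frac b\omega\sin^2\theta .
\end{equation}
Along an edge $(a,b)=(1,q)$. A coupling of strength $\alpha$ corresponds to $(a,b)=(0,1)$ for a time $\alpha$. An edge starting at a Dirichlet leaf has initial angle $0$.

For a coupling, \eqref{eq:flow} says that $\m$ increases by $\alpha$. For an edge, suppose first that $\omega^2$ is an eigenvalue neither of $B$ nor of the extended branch. The form domain of the latter is the $h_\omega$-orthogonal sum of two spaces: the functions supported in $B$, and the functions on the new edge, continued into $B$ as multiples of $u$. On the second space $h_\omega$ is the form of an interval with Robin coefficient $\m_B(\omega)$, and \eqref{eq:flow} is Sturm's oscillation theorem. The other values of $\omega$ follow by taking limits from the left.

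Suppose that $\Gamma$ is rooted at a Dirichlet leaf and that $\omega^2=\lambda_1(\Gamma)$. On each branch met before the root is reached, $u$ is a multiple of the ground state and $0<\theta<\pi$. At the root, $\theta=\pi$.

For the broom at $\omega=1$, the angle is $\pi$ at the inner end of each bristle, $\pi$ after gluing, and $k\pi$ at the root. Hence $\lambda_k(\Br_{k,N})=1$. Its ground state is a sine on the handle and a cosine on the bristles, and the Kirchhoff condition for the frequency $1/r$ is \eqref{eq:r}.

\section{On ratios with the first eigenvalue on trees}
\label{sec:first}

In this section $\Gamma$ is as in Theorem~\ref{thm:broom} and $\psi$ is its ground state. We begin with a surgery step in the spirit of \cite{BKKM19}.

\begin{lemma}
\label{lem:prune}
Let $v$ be a vertex of degree at least three, let $B$ be the closure of a component of $\Gamma\setminus\{v\}$, and let $d$ be the derivative of $\psi$ at $v$ into $B$. Suppose that $d\le\alpha_v\psi(v)$. Form $\Gamma'$ by deleting $B\setminus\{v\}$ and replacing $\alpha_v$ by $\alpha_v-d/\psi(v)\ge0$. Then $\lambda_1(\Gamma')=\lambda_1(\Gamma)$, and $\lambda_k(\Gamma')\ge\lambda_k(\Gamma)$ for all $k$.
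\end{lemma}

\begin{proof}
The restriction of $\psi$ is a positive eigenfunction of $\Gamma'$, which gives the first claim. Extend a function $f$ on $\Gamma'$ to $\tilde f$ on $\Gamma$ by setting $\tilde f=f(v)\psi/\psi(v)$ on $B$. Integration by parts on $B$ gives
\[
 h_\Gamma[\tilde f]-\lambda_1\|\tilde f\|^2=h_{\Gamma'}[f]-\lambda_1\|f\|^2 .
\]
If $f$ lies in the span of the first $k$ eigenfunctions of $\Gamma'$, the right side is at most $(\lambda_k(\Gamma')-\lambda_1)\|f\|^2$. Since $\|f\|\le\|\tilde f\|$, the min--max principle gives the second claim.
\end{proof}

We apply the lemma for as long as this is possible without deleting the last Dirichlet leaf. No new leaves are created, so the process ends. The final tree is of one of two types:
\begin{enumerate}
\item[(I)] an interval with two Dirichlet ends;
\item[(II)] a tree with exactly one Dirichlet leaf $o$, such that at each vertex of degree at least three, $\psi$ has positive derivative along every edge leading away from $o$.
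\end{enumerate}
Indeed, the derivatives at a vertex $v$ of degree at least three add up to $\alpha_v\psi(v)\ge0$. The smallest of them therefore satisfies the hypothesis of the lemma. In the final tree, the corresponding component must contain all the Dirichlet leaves. So no such $v$ separates two Dirichlet leaves, and the derivatives into the other components exceed $\alpha_v\psi(v)\ge0$.

Type (I) is the case treated in \cite{AB89}. We repeat the argument, since we need delta couplings.

\begin{lemma}
\label{lem:interval}
If $\Gamma$ is of type {\rm(I)}, $k\ge2$ and $\lambda_k\ge k^2\lambda_1$, then the potential vanishes. In particular $\lambda_k=k^2\lambda_1$.
\end{lemma}

\begin{proof}
Let $\omega^2=\lambda_1$. Follow $\theta=\theta(\omega)$ and $\Delta=\theta(k\omega)-k\theta$ from one end to the other. Initially $\Delta=0$. By \eqref{eq:flow}, and because $\sin^2$ is $1$-Lipschitz,
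\[
 \dot\Delta\ge\frac{b}{k\omega}\big(k^2\sin^2\theta-\sin^2k\theta-|\Delta|\big).
\]
We have $|\sin k\theta|<k\sin\theta$ for $0<\theta<\pi$. By Gronwall's inequality, the final value of $\Delta$ is positive unless $b=0$ almost everywhere. But this final value is at most $k\pi-k\pi=0$ by \eqref{eq:count}.
\end{proof}

For type (II), fix $k\ge2$ and $N\ge1$, and write
\[
 r=r_{k,N},\qquad s=1/r,\qquad X_*=(k-\tfrac12)\pi,\qquad \eta_n=\arctan\big(n\tan\tfrac{\pi s}2\big).
\]
Equation \eqref{eq:r} says that $\eta_N+(k-1)\pi s=\pi/2$. For $1\le n\le N$ define
\[
 g_n(X)=\begin{cases}
 0,&X\le0,\\[2pt]
 \arctan\big(n\tan\big(s\arctan\frac{\tan X}n\big)\big),&0<X<\pi/2,\\[2pt]
 \eta_n+s(X-\pi/2),&\pi/2\le X\le X_* .
 \end{cases}
\]
The graph of $g_n$ is traced by the angles at frequencies $1$ and $s$, less $\pi/2$, as one grows first $n$ equal bristles and then a handle. Note that $g_n(X)\le\pi/2$, with equality only if $n=N$ and $X=X_*$. We put $g_n'=s$ at $X=\pi/2$ and at $X=X_*$. For $y_1,y_2\in[0,\pi/2)$ let $y_1*y_2=\arctan(\tan y_1+\tan y_2)$.

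\begin{lemma}
\label{lem:barrier}
The functions $g_n$ are Lipschitz and have the following properties.
\begin{enumerate}
\item For $0<X\le X_*$,
\[
 g_n'(X)\ge s\qquad\text{and}\qquad g_n'(X)\cos^2X\le r\cos^2g_n(X).
\]
The first inequality is strict if $n\ge2$ and $X<\pi/2$. The second is strict if $g_n(X)<\pi/2$.
\item Let $n=n_1+n_2\le N$ and $X+\frac\pi2=(X_1+\frac\pi2)\oplus(X_2+\frac\pi2)$, where $X_1,X_2>0$ and $X\le X_*$. Then
\[
 g_{n_1}(X_1)*g_{n_2}(X_2)\le g_n(X).
\]
Equality requires $X_1,X_2\le\pi/2$ and $\frac{\tan X_1}{n_1}=\frac{\tan X_2}{n_2}\in(0,\infty]$.
\end{enumerate}
\end{lemma}

The proof is a computation, which we give in Appendix~\ref{sec:appendix}.

\begin{lemma}
\label{lem:typeII}
Let $\Gamma$ be of type {\rm(II)}, with at most $N$ Neumann leaves. If $\lambda_1=s^2$ and $\lambda_k\ge1$, then $\Gamma=\Br_{k,N}$ and the potential vanishes.
\end{lemma}

\begin{proof}
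Build $\Gamma$ from its Neumann leaves towards the root $o$. At each vertex, first glue the incoming branches one at a time, and then add the delta coupling. For each branch $B$ that occurs, containing $n$ Neumann leaves, put
\[
 X=\theta_B(1)-\frac\pi2,\qquad Y=\theta_B(s)-\frac\pi2,\qquad\Delta=g_n(X)-Y .
\]
Here $X\le X_*$ by \eqref{eq:count}, because $\lambda_k(B)\ge\lambda_k(\Gamma)\ge1$. Also $|Y|<\pi/2$ until we reach $o$, where $Y=\pi/2$. We claim that $\Delta\ge0$ throughout, and that $\Delta$ stays positive once it is positive.

For the trivial branch, $X=Y=\Delta=0$. If $B$ is not trivial and $X\le0$, then $\nu_B(1)=0$ and $\m_B(1)\ge0$. Hence $\m_B(s)>0$, and so
\begin{equation}
\label{eq:negative}
 X\le0\ \Longrightarrow\ Y<0\ \text{ and }\ \Delta>0 .
\end{equation}
During a flow we have $\dot X=a-b\cos^2X$ and $\dot Y=as-br\cos^2Y$. Almost everywhere on $\{X>0\}$ this gives
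\begin{equation}
\label{eq:Delta}
 \dot\Delta\ge a\big(g_n'(X)-s\big)+b\big(r\cos^2g_n(X)-g_n'(X)\cos^2X\big)-br|\Delta| .
\end{equation}
(The corner of $g_n$ is harmless, since $\dot X=0$ almost everywhere on $\{X=\pi/2\}$.) The first two terms are nonnegative by Lemma~\ref{lem:barrier}(1). Gronwall's inequality and \eqref{eq:negative} now show that flows preserve both $\Delta\ge0$ and $\Delta>0$.

When two branches are glued, both have $Y_i>0$ by the definition of type (II), and hence $X_i>0$ by \eqref{eq:negative}. By Lemma~\ref{lem:barrier}(2),
\[
 Y=Y_1*Y_2\le g_{n_1}(X_1)*g_{n_2}(X_2)\le g_n(X).
\]
The first inequality is strict if either branch has $\Delta>0$. This proves the claim.

At the root, $\pi/2=Y\le g_n(X)\le\pi/2$. Thus $n=N$, $X=X_*$, and $\Delta$ vanishes at every stage. By \eqref{eq:negative}, $X>0$ for every nontrivial branch. By \eqref{eq:Delta} and the strict inequalities in Lemma~\ref{lem:barrier}(1), the potential vanishes, and $X\ge\pi/2$ along every edge with $n\ge2$. The equality case of Lemma~\ref{lem:barrier}(2) then forces $X_i=\pi/2$ for all branches entering a vertex of degree at least three, and $X=\pi/2$ after they are glued.

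Since $X$ increases at unit speed along edges, each of these branches is a single edge of length $\pi/2$. So there is at most one such vertex. Finally, $X=X_*$ at the root fixes the length of the handle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:broom}]
Let $N\ge0$, $r=r_{k,N}$ and $s=1/r$. Suppose that $\lambda_k(\Gamma)\ge r^2\lambda_1(\Gamma)$, and rescale so that $\lambda_1(\Gamma)=s^2$. Prune $\Gamma$ to a tree $\Gamma'$ of type (I) or (II). Then $\lambda_1(\Gamma')=s^2$ and $\lambda_k(\Gamma')\ge\lambda_k(\Gamma)\ge1$.

For type (I), Lemma~\ref{lem:interval} shows that the potential vanishes and that $r\le k$, so $N=0$. For type (II) we have $N\ge1$, and Lemma~\ref{lem:typeII} applies. In both cases $\Gamma'=\Br_{k,N}$ with zero potential. Thus $\lambda_k(\Gamma)=1$, which proves the inequality.

Now let $(k,N)\ne(2,0)$, so that $r>2$. It remains to show that no pruning took place. Otherwise, let the last step lead from $\Gamma''$ to $\Gamma'$ by deleting $B$ at $v$. Regard $B$ as a branch rooted at $v$ and carrying the coupling $\alpha_v$ of $\Gamma''$. It has no Neumann leaves, because $\Gamma'$ already has $N$. Also $d=\alpha_v\psi(v)$, because $\Gamma'$ has no potential.

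Two copies of $B$ glued at their roots therefore form a Dirichlet tree with first eigenvalue $s^2$. By the inequality just proved, its second eigenvalue is at most $4s^2<1$. By (F1), $\lambda_1(B)<1$, that is, $\theta_B(1)>\pi$.

By \eqref{eq:oplus}, gluing $B$ to $\Gamma'$ strictly increases the angle at $v$ for $\omega=1$. If $v$ lies on a bristle, the angle at the inner end of that bristle now exceeds $\pi$, and so does the angle after the bristles are glued. In every case the angle at the root exceeds $k\pi$. Hence $\lambda_k(\Gamma)\le\lambda_k(\Gamma'')<1$, a contradiction.
\end{proof}

\section{General bounds for trees}
\label{sec:trees}

As in \cite{AB89,HKR26}, we pass from $\lambda_1$ to $\lambda_j$ by means of nodal domains. The next lemma replaces the generic nodal count used in \cite{HKR26}.

\begin{lemma}
\label{lem:partition}
Suppose that a tree $\Gamma$ with a nonnegative potential has $p$ eigenvalues $\le\lambda$. Then one can impose Dirichlet conditions at finitely many points, none of them leaves, so that at least $p$ of the resulting subtrees have first eigenvalue $\le\lambda$.
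\end{lemma}

\begin{proof}
We use induction on $p$, the case $p\le1$ being trivial. Let $p\ge2$, and assume without loss of generality that $\lambda=\lambda_p$. Let $\mathcal U$ be the span of the first $p$ eigenfunctions. The last of these, $\psi_p$, changes sign. So it has a zero $x$, not a leaf, at which its derivative is nonzero in one direction, and hence in at least two. Let $\phi$ be the restriction of $\psi_p$ to the component of $\Gamma\setminus\{x\}$ in one such direction, extended by zero.

The function $\phi$ violates the vertex condition at $x$, so $\phi\notin\mathcal U$. For the form $h-\lambda\|\cdot\|^2$, it is orthogonal to every function vanishing at $x$, including itself. This form is therefore nonpositive on $\{f\in\mathcal U:f(x)=0\}+\R\phi$, a space of dimension at least $p$.

So a Dirichlet condition at $x$ leaves the number of eigenvalues $\le\lambda$ equal to $p$. At least two of the resulting subtrees have the eigenvalue $\lambda$. Hence each subtree has fewer than $p$ eigenvalues $\le\lambda$, and the induction hypothesis applies.
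\end{proof}

All our lower bounds on $\Lambda$ come from one construction.

\begin{lemma}
\label{lem:glue}
Let $\Gamma_1,\dots,\Gamma_j$ be graphs without potential, each with a Dirichlet leaf. Suppose that together they have at most $N$ Neumann leaves, at most $\beta$ independent cycles, and at most $k-1$ eigenvalues below $1$. Then $\Lambda(k,j,N,\beta)\ge\min_i1/\lambda_1(\Gamma_i)$.
\end{lemma}

\begin{proof}
Merge one Dirichlet leaf from each graph into a single Kirchhoff vertex. Attach to this vertex an edge of length $\varepsilon$ ending in a Dirichlet leaf. By (F2), as $\varepsilon\to0$ the eigenvalues tend to those of the disjoint union, for which $\lambda_k\ge1$ and $\lambda_j\le\max_i\lambda_1(\Gamma_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Lemma~\ref{lem:partition} gives subtrees $\Gamma_1,\dots,\Gamma_j$ with disjoint interiors and $\lambda_1(\Gamma_i)\le\lambda_j(\Gamma)$. Each has a Dirichlet leaf. Let $\Gamma_i$ have $n_i$ Neumann leaves and $m_i-1$ eigenvalues below $\lambda_k(\Gamma)$. Then $\sum n_i\le N$, and $\sum(m_i-1)\le k-1$ by (F1). By Theorem~\ref{thm:broom}, for every $i$,
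\[
 \lambda_k(\Gamma)\le\lambda_{m_i}(\Gamma_i)\le r_{m_i,n_i}^2\,\lambda_1(\Gamma_i)\le r_{m_i,n_i}^2\,\lambda_j(\Gamma).
\]
This is the upper bound. Conversely, take a maximizing choice in \eqref{eq:R}. All $m_i\ge2$, because $R(k,j,N)\ge\lceil k/j\rceil>1$. Now apply Lemma~\ref{lem:glue} to the brooms $\Br_{m_i,n_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
The bound and its optimality are the case $N=0$ of Theorem~\ref{thm:trees}. For $j=1$ the interval attains the bound, so let $j\ge2$ and $m=\lceil k/j\rceil$.

On the star with $j$ edges of length $\pi$, the numbers $\sqrt{\lambda_i}$ are $\frac12,\frac32,\dots$, each simple, and $1,2,\dots$, each of multiplicity $j-1$. Thus $\lambda_j=1$, and $\lambda_k=m^2$ for $(m-1)j+2\le k\le mj$.

It remains to exclude $\lambda_k=m^2\lambda_j$ for a Laplacian when $k=(m-1)j+1$. Suppose that this equality holds, and take $\Gamma_1,\dots,\Gamma_j$ as above. Each has $\lambda_{m-1}(\Gamma_i)\le(m-1)^2\lambda_j<\lambda_k$. These account for all $k-1$ eigenvalues that the subtrees can have below $\lambda_k$. Hence
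\[
 \lambda_k\le\lambda_m(\Gamma_1)\le m^2\lambda_1(\Gamma_1)\le\lambda_k .
\]
By Theorems~\ref{thm:hkr} and~\ref{thm:broom}, $\Gamma_1$ is an interval or, if $m=2$, an equilateral star. So it has an eigenfunction $\phi$ for $\lambda_k$ with nonzero derivative at a leaf of $\Gamma_1$ that is not a leaf of $\Gamma$.

Extend $\phi$ and the $k-1$ lower eigenfunctions by zero. On their span the Rayleigh quotient is at most $\lambda_k$, with equality only for multiples of $\phi$. The span contains a nonzero function orthogonal to the first $k-1$ eigenfunctions of $\Gamma$. This function must be both an eigenfunction of $\Gamma$ and a multiple of $\phi$. But $\phi$ violates the Kirchhoff condition.
\end{proof}

\section{Bounds for general graphs}
\label{sec:graphs}

From now on there is no potential. We prove the three parts of Theorem~\ref{thm:graphs} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(1)]
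Since $\Gamma$ is not a circle, every cycle contains a vertex of degree at least three. Detaching an edge of the cycle from that vertex removes one cycle and creates one Neumann leaf. After at most $\beta$ such cuts we have a tree $\widetilde\Gamma$ with at most $N+\beta$ Neumann leaves. By (F1), $\lambda_j(\Gamma)\ge\lambda_j(\widetilde\Gamma)$ and $\lambda_k(\Gamma)\le\lambda_{k+\beta}(\widetilde\Gamma)$. Theorem~\ref{thm:trees} gives the upper bound.

For sharpness we use lassos, which are known to be extremal for (F3) \cite{Se21}. Fix $n\ge1$ and $0\le c\le n$, and let $m$ be large. Form $\Br_{m,n}^c$ from $\Br_{m,n}$ by shortening the handle by $2\pi c$ and attaching a loop of length $2\pi$ to the tips of $c$ bristles. It has $n-c$ Neumann leaves and $c$ cycles.

Impose a Dirichlet condition at the center. The handle then has $m-2-2c$ eigenvalues below $1$, and a plain bristle has none. A bristle with a loop has exactly one: its odd eigenfunctions have integer frequencies, and its even ones with $0<\omega<1$ satisfy $\tan^2(\pi\omega/2)=1/5$. By (F1), $\Br_{m,n}^c$ has at most $m-1-c$ eigenvalues below $1$.

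The total length of $\Br_{m,n}^c$ is $\pi/(2\sigma)$, where $\sigma=1/(2m-2+n)$. Let $\ell=n\pi/2+2\pi c$ be the length outside the handle. Take $f=\sin\sigma x$ on the handle, extended by a constant. Then
\[
 h_\sigma[f]=\sigma\cos^2(\sigma\ell)\big(\tan\sigma\ell-\sigma\ell\big)=O(\sigma^4),
\]
while $\|f\|^2$ is of order $1/\sigma$. So $\lambda_1\le\sigma^2+O(\sigma^5)$, and by \eqref{eq:r-bounds},
\[
 1/\lambda_1(\Br_{m,n}^c)\ge r_{m,n}^2-O(1/m).
\]

Now take a maximizing choice $(m_i,n_i)$ for $R(k+\beta,j,N+\beta)$ with $\sum n_i=N+\beta$. Since $r_{m_i,n_i}\ge k/j$, all $m_i$ are at least of order $k$. Choose $0\le c_i\le n_i$ with $\sum c_i=\beta$. Apply Lemma~\ref{lem:glue} to the graphs $\Br_{m_i,n_i}^{c_i}$, using $\Br_{m_i,0}$ when $n_i=0$.
\end{proof}

For the other two parts we normalize $\lambda_k(\Gamma)=1$. Let $V_0=V_D$ if this set is nonempty, and otherwise let $V_0$ be any single point. Put $\mathcal H=\{f\in H^1(\Gamma):f|_{V_0}=0\}$. The next lemma says that a few points control all functions in $\mathcal H$. Its proof rests on Foster's identity for electrical networks \cite{F49}.

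\begin{lemma}
\label{lem:net}
Let $\lambda_k(\Gamma)=1$. For every integer $n\ge1$ there is a set $S\subset\Gamma$ of at most $(2k-2)/n$ points such that $\|f\|_\infty^2\le8n\|f'\|^2$ for all $f\in\mathcal H$ vanishing on $S$.
\end{lemma}

\begin{proof}
Give $\mathcal H$ the norm $\|f'\|$, and identify $V_0$ to a single point $x_0$. The effective resistance
\[
 \mathcal R(x,y)=\sup\{(f(x)-f(y))^2:f\in\mathcal H,\ \|f'\|=1\}
\]
is a continuous metric on the resulting graph (see \cite{KR93}).

Let $\mathcal H'\subset\mathcal H$ consist of the functions that are $L^2$-orthogonal to the first $k-1$ eigenfunctions. It has codimension at most $k-1$, and $\|f\|\le\|f'\|$ on it. So for $f\in\mathcal H'$,
\begin{equation}
\label{eq:four}
 (f(x)-f(y))^2\le2\,\big|f(x)|f(x)|-f(y)|f(y)|\big|\le4\int_\Gamma|ff'|\le4\|f'\|^2 .
\end{equation}

Choose $x_1,x_2,\dots$ successively, each at $\mathcal R$-distance exactly $8$ from the set of its predecessors. By connectedness this is possible as long as some point is at distance at least $8$ from that set. Suppose $x_0,\dots,x_p$ have been chosen. Let $\Pi$ be the orthogonal projection in $\mathcal H$ onto the $p$-dimensional space of functions harmonic away from these points. The function $\Pi f$ agrees with $f$ at the points, and by the maximum principle
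\[
 \|(\Pi f)'\|^2=\sum_{i<l}c_{il}\,(f(x_i)-f(x_l))^2\qquad\text{with }c_{il}\ge0 .
\]
Summing over an orthonormal basis of $\mathcal H$ gives Foster's identity $p=\sum c_{il}\mathcal R(x_i,x_l)$. Hence $\sum c_{il}\le p/8$. Summing instead over an orthonormal basis of $\mathcal H'$ and using \eqref{eq:four} gives
\[
 p-(k-1)\le4\sum c_{il}\le p/2 .
\]
So the process stops with $p\le2k-2$, and every point is then within distance $8$ of some $x_i$.

Link each $x_i$, $i\ge1$, to a predecessor at distance $8$. This defines a combinatorial tree rooted at $x_0$. Sort $x_1,\dots,x_p$ by depth modulo $n$, and let $S$ be the smallest of the $n$ classes. Each $x_i$ is at most $n-1$ links away from $S\cup\{x_0\}$. So every point is within $\mathcal R$-distance $8n$ of this set.
\end{proof}

We combine this with a level set argument of Cheeger type, cf.\ \cite{N87}. Let $f_1,\dots,f_d\in\mathcal H$ be $L^2$-orthonormal and lie in the span of the first $j$ eigenfunctions. Put $w=\sum f_i^2$. For all but finitely many $t\in(0,\max w)$, the level set $\{w=t\}$ consists of finitely many points, say $D(t)$, none of which is a vertex or a critical point. We regard $\Omega_t=\{w\ge t\}$ as a possibly disconnected graph with these $D(t)$ points as Dirichlet leaves.

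Each component of $\Omega_t$ has a Dirichlet leaf. In total, $\Omega_t$ has at most $N$ Neumann leaves, at most $\beta$ cycles and, by (F1), at most $k-1$ eigenvalues below $1$. By the coarea formula and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:coarea}
 \int_0^{\max w}|\Omega_t|\,dt=d,\qquad\int_0^{\max w}D(t)\,dt=\int_\Gamma|w'|\le2d\sqrt{\lambda_j}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(2)]
Write $W=k(2k+N+3\beta)/j^2$, so that $W\ge2$. Apply Lemma~\ref{lem:net} with $n=\lceil4k/j\rceil\le5k/j$, which gives $\#S<j/2$. Let $f_1,\dots,f_d$ be an orthonormal basis of the functions in the span of the first $j$ eigenfunctions that vanish on $S\cup V_0$. If $V_D\ne\emptyset$, then $d>j/2$. Otherwise $j\ge2$ and $d\ge\lfloor j/2\rfloor$. In both cases $d\ge j/3$.

Since $w(x)$ is the maximum of $f(x)^2$ over unit vectors $f$ of this space, we have $\max w\le40k\lambda_j/j$. Applying (F3) to each component of $\Omega_t$ gives
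\[
 |\Omega_t|\le\frac\pi2(2k+N+3\beta)+\pi D(t).
\]
We integrate, use \eqref{eq:coarea} and divide by $d$. The result is $1\le60\pi W\lambda_j+2\pi\sqrt{\lambda_j}$. If $\lambda_j<1/(300W)$, the right side would be less than $\pi/5+2\pi/\sqrt{600}<1$. This proves the upper bound.

We turn to the lower bound. If $N+\beta<j$, then $W\le5k^2/j^2$, and Theorem~\ref{thm:dirichlet} suffices. Otherwise, consider a handle of length $(m-1)\pi$, $m\ge2$, with a Dirichlet leaf at one end. At the other end attach bristles of length $\pi/2$ and loops of length $\pi$, of total length $\mu$. A Dirichlet condition at the center leaves $m-2$ eigenvalues below $1$, so the graph itself has at most $m-1$. The test function that is linear on the handle and constant elsewhere gives
\begin{equation}
\label{eq:balloons}
 \frac1{\lambda_1}\ge\frac{\pi^2(m-1)^2}3+\pi(m-1)\mu .
\end{equation}
Take $j$ such graphs with $m=\lceil k/j\rceil$, each carrying $\lfloor(N+\beta)/j\rfloor$ of the available $N$ bristles and $\beta$ loops. Then $m-1\ge k/(2j)$ and $\mu\ge\pi(N+\beta)/(4j)$. Lemma~\ref{lem:glue} gives $\Lambda\ge\pi^2W/24\ge W/5$.
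\end{proof}

For part (3) we need to lower the coefficient of $\beta$ in (F3) from $\frac32$ to $1$, at the price of a larger coefficient of $k$.

\begin{lemma}
\label{lem:length}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If a graph $\Omega$ has $D\ge1$ Dirichlet leaves, $N$ Neumann leaves, $\beta$ independent cycles and $\nu$ eigenvalues below $1$, then
\[
 |\Omega|\le(\pi+\varepsilon)\Big(\beta+D+\frac N2\Big)+C_\varepsilon\nu .
\]
\end{lemma}

The proof, in Appendix~\ref{sec:appendix}, unfolds the graph locally into trees, in the manner of the Alon--Boppana theorem \cite{Ni91}.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(3)]
The lower bound is \eqref{eq:balloons} with $m=k$ and $\mu=\pi(\beta+N/2)$. For the upper bound let $\lambda_k=1$ and $w=\psi^2$, where $\psi$ is the normalized ground state. We claim that
\begin{equation}
\label{eq:tail}
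 t\le\lambda_1\big((k-1)\pi+\arccot|\Omega_t|\big)\qquad\text{for }0<t<\max w .
\end{equation}
Let $u$ vanish on $V_D$, equal a constant $\rho>0$ on $\Omega_t$, and be harmonic elsewhere. Choose $\rho$ so that $\|u'\|^2=\rho$. Comparing the energy of $u$ with that of $\rho\min(\psi/\sqrt t,1)$ gives $\rho\le\rho^2\lambda_1/t$, that is, $t\le\lambda_1\rho$.

The flux $\sum_{u(x)=y}|u'(x)|$ is the same for almost all $y\in(0,\rho)$, and it equals $1$ by the coarea formula. In particular $|u'|\le1$. For $F\in H^1(0,\rho)$ with $F(0)=0$ it follows that
\[
 h_1[F\circ u]\le\int_0^\rho(F'^2-F^2)\,dy-|\Omega_t|\,F(\rho)^2 .
\]
So the form on the right has at most $k-1$ negative eigenvalues. By Sturm's theorem this means $\rho\le(k-1)\pi+\arccot|\Omega_t|$, which proves \eqref{eq:tail}.

Let $0<\varepsilon<\pi/2$ and $t_0=\lambda_1((k-1)\pi+\varepsilon)$. By \eqref{eq:tail}, $\max w\le t_0+\pi\lambda_1/2$, and $|\Omega_t|\le\cot\varepsilon$ for $t\ge t_0$. For $t<t_0$ we apply Lemma~\ref{lem:length} to the components of $\Omega_t$. Then \eqref{eq:coarea} gives
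\[
 \frac1{\lambda_1}\le\big((k-1)\pi+\varepsilon\big)\Big((\pi+\varepsilon)\Big(\beta+\frac N2\Big)+C_\varepsilon k\Big)+\frac\pi2\cot\varepsilon+\frac{2(\pi+\varepsilon)}{\sqrt{\lambda_1}} .
\]
By part (2), the last term is $O(\sqrt{N+\beta})$. Let $N+\beta\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\appendix

\section{Proofs of the lemmas}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:barrier}]
Let $\Phi(t)=\tan(s\arctan t)$ for $t\in[0,\infty]$, so that $\tan g_n(X)=n\Phi(\tan X/n)$ for $0\le X\le\pi/2$. With $t=\tan\xi$ we have $\Phi'(t)=s\cos^2\xi/\cos^2s\xi$. This is strictly decreasing in $\xi$, because $\tan\xi>s\tan s\xi$. So $\Phi$ is increasing and strictly concave, and $\Phi'\le s$.

(1) For $0<X<\pi/2$, write $\tan X=n\tan\xi$. Differentiation gives
\[
 g_n'(X)=s\,\frac{1+(n^2-1)\sin^2\xi}{1+(n^2-1)\sin^2s\xi},\qquad g_n'(X)\cos^2X=\Phi'(\tan\xi)\cos^2g_n(X).
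\]
Both inequalities follow, with the stated strictness, and so does the Lipschitz property.

For $\pi/2\le X\le X_*$ we have $g_n'=s$, and we must show that $|\cos X|\le r\cos g_n(X)$. Put $z=s(X_*-X)\in[0,\pi/2)$. Then $|\cos X|=|\sin rz|$ and $\cos g_n(X)\ge\cos g_N(X)=\sin z$. If $0<rz\le\pi/2$, then $\sin rz<r\sin z$ by concavity. If $rz>\pi/2$, then $r\sin z>r\sin\frac\pi{2r}>1$. If $z=0$, the left side vanishes.

(2) By \eqref{eq:oplus}, $X_i\le X\le X_*$. Since $n_i<N$, we have $0<g_{n_i}(X_i)<\pi/2$. If $X_1,X_2\le\pi/2$, then $X\le\pi/2$ and $\tan X=\tan X_1+\tan X_2$. The claim becomes
\[
 n_1\Phi\Big(\frac{\tan X_1}{n_1}\Big)+n_2\Phi\Big(\frac{\tan X_2}{n_2}\Big)\le n\Phi\Big(\frac{\tan X_1+\tan X_2}{n}\Big).
\]
This and its equality case follow from strict concavity, or from strict monotonicity if a tangent is infinite.

Otherwise, say $X_1>\pi/2$, and put $x_i=\max(X_i-\pi/2,0)$. Then $g_{n_i}(X_i)\le\eta_{n_i}+sx_i<\pi/2$. For $y_1,y_2>0$, the partial derivatives of $y_1*y_2$ are $\cos^2(y_1*y_2)/\cos^2y_i\in(0,1)$. As $\eta_{n_1}*\eta_{n_2}=\eta_n$ and $x_1>0$, we get
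\[
 g_{n_1}(X_1)*g_{n_2}(X_2)<\eta_n+s(x_1+x_2).
\]
Finally, $X\ge\pi/2+x_1+x_2$. This is the first inequality of \eqref{eq:oplus} if $x_2>0$, and the second if $x_2=0$. So the right side is at most $g_n(X)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:length}]
\emph{Step 1: an inequality at a vertex.} Let $d\ge2$ and $0<\theta_1\le\dots\le\theta_d\le\pi$, and put $\hat\theta_i=\bigoplus_{l\ne i}\theta_l>0$. We claim that
\begin{equation}
\label{eq:vertex}
 \sum_{i=1}^d(\theta_i-\hat\theta_i)\le\pi(d-2).
\end{equation}
If $d=2$ or $\theta_3\ge\pi/2$, then $\hat\theta_2\ge\theta_1$ and $\hat\theta_1\ge\theta_2$ by \eqref{eq:oplus}, which suffices. If $d\ge4$ and $\theta_4\le\pi/2$, then already $\sum\theta_i\le\pi(d-2)$. In the remaining case, $\theta_3<\pi/2$ and $\theta_l>\pi/2$ for $l\ge4$. Then $\hat\theta_2\ge\theta_1\oplus\theta_1\ge\theta_1/2$, because $2\cot\theta_1\le\cot(\theta_1/2)$. Likewise $\hat\theta_1\ge\theta_2/2$. So the sum is at most $\theta_1/2+\theta_2/2+\theta_3+\pi(d-3)\le\pi(d-2)$.

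\emph{Step 2: removing the low eigenvalues locally.} Suppress the vertices of degree two, and put $M=\beta+D+N/2$. Let $\kappa(v)=1$ at Dirichlet leaves, and $\kappa(v)=\max(\deg v-2,0)$ at all other vertices. Then $\sum\kappa=2M-2$. The number $E$ of edges satisfies $2E\le3\sum\kappa+N$, so $E\le4M$.

To \emph{clamp} a vertex means to impose a Dirichlet condition there and split it into Dirichlet leaves. This does not lower any eigenvalue, and it raises $\sum\kappa$ by at most $2$. Fix an integer $T\ge2$, and clamp the at most $2E/T$ vertices of degree greater than $T$.

For an edge $e$, let $U_e$ be the union of the edges reachable from $e$ in at most $T$ steps between adjacent edges. Call $e$ \emph{bad} if some function in the form domain, supported in $U_e$, has Rayleigh quotient less than $1$. At most $\nu$ bad edges can have pairwise edge-disjoint sets $U_e$. As the degrees are at most $T$, there are at most $c_T\nu$ bad edges, where $c_T$ depends only on $T$.

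Clamp the endpoints of the bad edges. These edges become Dirichlet intervals with at most $\nu$ eigenvalues below $1$ in all, so their total length is at most $\pi(c_T+1)\nu$. Discard them. The remaining graph $\Omega'$, possibly disconnected, has no bad edges and satisfies
\[
 \sum\kappa\le2M+4E/T+4c_T\nu .
\]

\emph{Step 3: unfolding.} For each directed edge $\vec e$ of $\Omega'$ and $0\le t\le T$ we define a branch $B_t(\vec e)$. It starts from a copy of $e$, rooted at the head of $\vec e$. In $B_0(\vec e)$ the tail is a Dirichlet leaf. In $B_{t+1}(\vec e)$ we attach at the tail the branches $B_t(\vec e\,')$, for all directed edges $\vec e\,'$ that end there, other than the reversal of $\vec e$. If the tail is a leaf of $\Omega'$, it keeps its vertex condition instead.

The natural map $P:B_t(\vec e)\to U_e$ is a local isometry onto an open set, except at the root and the Dirichlet leaves. Let $f$ vanish at those points, and put $F(x)=\big(\sum_{P(y)=x}f(y)^2\big)^{1/2}$. Then $F$ lies in the form domain of $\Omega'$ and is supported in $U_e$. It satisfies $\|F\|=\|f\|$ and $\|F'\|\le\|f'\|$. Since $e$ is not bad, $h_1[f]\ge0$. So the angle $\theta_t(\vec e)$ of $B_t(\vec e)$ at $\omega=1$ lies in $(0,\pi]$. If the head of $\vec e$ is a Neumann leaf, the same argument works without requiring $f$ to vanish at the root, and then $\theta_t(\vec e)\le\pi/2$.

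At a vertex $v$, let $\theta_1,\dots,\theta_d$ be the angles at stage $t$ of the directed edges ending at $v$. At stage $t+1$, the angle of the reversal of the $i$-th of these edges is its length plus $\hat\theta_i$. Here $\hat\theta_1=0$ at a Dirichlet leaf and $\hat\theta_1=\pi/2$ at a Neumann leaf. By \eqref{eq:vertex} and the preceding paragraph, $\sum_i(\theta_i-\hat\theta_i)\le\pi\kappa(v)$ at every vertex. So $\Sigma_t=\sum_{\vec e}\theta_t(\vec e)$ satisfies
\[
 \Sigma_{t+1}-\Sigma_t\ge2|\Omega'|-\pi\sum\kappa,\qquad0\le\Sigma_t\le2\pi E .
\]
Summing over $0\le t<T$ gives
\[
 |\Omega'|\le\frac\pi2\sum\kappa+\frac{\pi E}T\le\Big(\pi+\frac{12\pi}T\Big)M+2\pi c_T\nu .
\]
It remains to add the length of the discarded edges and to choose $T\ge12\pi/\varepsilon$.
\end{proof}

\end{document}
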